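\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}

\title{Convex hulls of uniform samples from a convex polygon:\\ a direct renewal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{nk91} found the joint normal limit of the number of vertices and the area of the convex hull of $n$ uniform points in a convex $r$-gon. Their proof, and the later ones in \citet{gr12} and \citet{kc21}, approximate the sample near the boundary by a Poisson process.

We give a short, self-contained proof that works with the sample itself. Turning a ray once around the hull produces, for every $n$, an exactly i.i.d.\ sequence of pairs of random variables. The first components measure the area outside the hull. The sum of the second components telescopes to $r\log n+O_p(1)$, so the number of vertices behaves like a renewal count. The theorem, with all its constants, then follows from the classical central limit theorem.
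\end{abstract}

\section{Introduction}
\label{sec:intro}

Draw $n$ points independently and uniformly from a convex polygon with $r$ corners, and let $N_n$ count the vertices of their convex hull. \citet{rs63} showed that $EN_n\sim\frac23r\log n$, and \citet{gr88} proved that $N_n$ is asymptotically normal. The area of the hull was treated in \citet{cg94}, with a scaling constant that was corrected in \citet{gr12}. The joint limit law, which is the main theorem of the latter paper, goes back to the preprint \citet{nk91}. We write $A(\cdot)$ for area.

\begin{thm}[\citealp{nk91}; \citealp{gr12}]
\label{th:main}
Let $C$ be a convex polygon with $r\ge3$ corners. Let $N_n$ and $A_n$ be the number of vertices and the area of the convex hull of $n$ independent uniform points in $C$, and put $\bar A_n=n\{A(C)-A_n\}/A(C)$. Then, as $n\to\infty$,
\[
\left(\tfrac{10}{27}r\log n\right)^{-1/2}
\left(N_n-\tfrac23r\log n,\ \bar A_n-\tfrac23r\log n\right)
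\stackrel{\mathcal D}{\longrightarrow}\mathcal N(0,\Sigma),
\qquad
\Sigma=\begin{pmatrix}1&1\\[2pt]1&\frac{14}5\end{pmatrix}.
\]
\end{thm}

The closest earlier proof is that of \citet{gr12}. It concerns a Poisson process in a quadrant. The region outside the hull is cut into triangles with i.i.d.\ exponential areas, and the ratios of the heights of successive vertices are also i.i.d.; this structure originates in \citet{nk91} and \citet{na95}. The proof then draws on \citet{gr88} for the Markov process of vertices, for the limit theory of its number of jumps, and for the passage from the quadrant to a sample in a polygon. The proof in \citet{kc21} also goes through a Poisson approximation near the boundary.

Our aim is to show that the approximation can be dropped, together with the work that surrounds it. We keep the idea of the two independent sequences, but read them off the sample itself, in one tour around the whole polygon. They are then exactly i.i.d., so there is no coupling to construct and no independence of different corners to establish. The shape of $C$ enters through a single telescoping sum. The only limit theory we use is the law of large numbers, the central limit theorem and Kolmogorov's maximal inequality, all for i.i.d.\ variables.

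For the two coordinates separately, more general results and rates of convergence are available; see \citet{br10}, \citet{pa11,pa12}, \citet{grt23} and \citet{th26}. These works also pass through a Poisson model, and none of their results is used below.

\section{Representation of the hull by i.i.d.\ pairs}
\label{sec:rep}

By scaling we may take $A(C)=1$. Let $n\ge3$, let $K$ be the convex hull of the sample, and write $N=N_n$. Label the corners of $C$ counterclockwise as $c_0,\dots,c_{r-1}$. We discard the null event that a sample point lies on $\partial C$, or that three points among the sample points and the corners are collinear.

\begin{definition}
\label{def:sweep}
Let $P$ be a convex polygon with finitely many marked points in its interior, and let $w\in\partial P$. Take the ray from $w$ that runs counterclockwise along $\partial P$, and turn it counterclockwise about $w$ until it meets a marked point $X$. We call this the \emph{sweep} of $P$ about the \emph{pivot} $w$. The point where the ray leaves $P$ is its \emph{tip}; it moves counterclockwise along $\partial P$. We denote by $Q$ the final position of the tip, by $P'$ the unswept polygon, that is, the closed part of $P$ to the left of the line from $w$ to $X$, and we put
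\[
\rho=|X-w|/|Q-w|.
\]
A \emph{clockwise sweep} is the mirror image of this construction.
\end{definition}

\begin{lemma}
\label{lem:sweep}
Suppose that there are $m\ge1$ marked points, independent and uniform in $P$. Then, for a sweep in either direction, $D=m\log\{A(P)/A(P')\}$ is standard exponential, $\rho^2$ is uniform on $(0,1)$, and the two are independent. Given $X$, the other $m-1$ points are independent and uniform in $P'$.
\end{lemma}

\begin{proof}
Describe a point of $P$ by the angle $\theta$ through which the ray must turn to reach it, and by its distance $tR(\theta)$ from $w$, where $R(\theta)$ is the distance from $w$ to the tip and $0<t<1$. The area element is $tR(\theta)^2\,dt\,d\theta$. For a uniform point, $t^2$ is therefore uniform and independent of $\theta$. Since $X$ is the point with the smallest angle, $\rho^2$ is uniform and independent of all $m$ angles, and hence of $D$.

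The fraction of the area of $P$ lying beyond the angle of a uniform point is uniform on $(0,1)$, and $A(P')/A(P)$ is the largest of $m$ such fractions. Its $m$th power $e^{-D}$ is thus uniform. Finally, given which point is met and where, the other points are conditioned only to have larger angles, that is, to lie in $P'$.
\end{proof}

We now iterate, as in the gift-wrapping algorithm of \citet{ja73}; see Figure~\ref{fig:wrap}. Put $P_0=C$ and $W_0=c_{r-1}$. For $i=1,\dots,n$, sweep $P_{i-1}$ about $W_{i-1}$, marking the $n-i+1$ sample points not yet met, and call the resulting $X,Q,P',\rho$ respectively $W_i,Q_i,P_i,\rho_i$. Since $W_i\in\partial P_i$, the next sweep is well defined, and it starts with its tip at $Q_i$. Define
\begin{equation}
\label{eq:pairs}
D_i=(n-i+1)\log\frac{A(P_{i-1})}{A(P_i)},\qquad
\xi_i=-\log(1-\rho_i)=\log\frac{|Q_i-W_{i-1}|}{|Q_i-W_i|}.
\end{equation}

\begin{figure}[t]
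\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\coordinate (W0) at (0,0);     \coordinate (W1) at (4,0.4);
\coordinate (W2) at (6.4,1.3); \coordinate (W3) at (7.4,3.3);
\coordinate (W4) at (5.4,4.4); \coordinate (W5) at (1.4,4.2);
\coordinate (W6) at (0.6,2.2); \coordinate (W7) at (1.8,1.0);
\coordinate (Q1) at (8,0.8);   \coordinate (Q2) at (8,1.9);
\coordinate (Q3) at (8,4.5);   \coordinate (Q4) at (4.309,5);
\coordinate (Q5) at (0,4.13);  \coordinate (Q6) at (0,0.7);
\coordinate (Q7) at (2.545,0.2545);
\draw (0,0) rectangle (8,5);
\filldraw[fill=gray!15,thick] (W1)--(W2)--(W3)--(W4)--(W5)--(W6)--(W7)--cycle;
\draw[dashed] (W0)--(Q1) (W2)--(Q2) (W3)--(Q3) (W4)--(Q4) (W5)--(Q5) (W6)--(Q6) (W7)--(Q7);
\foreach \i in {1,...,7}{\fill (W\i) circle (1.7pt); \draw[fill=white] (Q\i) circle (1.5pt);}
\node[below] at (0,0) {$c_3=W_0$}; \node[below] at (8,0) {$c_0$};
\node[above] at (8,5) {$c_1$};     \node[above] at (0,5) {$c_2$};
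\node[above] at (W1) {$W_1$};      \node[above left] at (W2) {$W_2$};
\node[left] at (7.25,3.15) {$W_3$};\node[below] at (W4) {$W_4$};
\node[below right] at (W5) {$W_5$};\node[right] at (W6) {$W_6$};
\node[above right] at (W7) {$W_7$};
\node[right] at (Q1) {$Q_1$}; \node[right] at (Q2) {$Q_2$};
\node[right] at (Q3) {$Q_3$}; \node[above] at (Q4) {$Q_4$};
\node[left] at (Q5) {$Q_5$};  \node[left] at (Q6) {$Q_6$};
\node[below] at (2.545,0) {$Q_7$};
\node at (4,2.6) {$K$};
\end{tikzpicture}
\caption{The first $N$ sweeps, for $r=4$ and $N=7$. In the notation of the proof of Theorem~\ref{th:length}, $(k_1,k_2,k_3,k_4)=(3,4,6,7)$.}
\label{fig:wrap}
\end{figure}

\begin{thm}
\label{th:rep}
\begin{enumerate}
\item[(i)] The variables $D_1,\xi_1,\dots,D_n,\xi_n$ are independent. Each $D_i$ is standard exponential, and each $\xi_i$ has distribution function $(1-e^{-t})^2$, $t\ge0$, with mean $\frac32$ and variance $\frac54$.
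\item[(ii)] The points $W_1,\dots,W_N$ are the vertices of $K$ in counterclockwise order. If $N<n$, then $P_{N+1}\subset K\subset P_N$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). By Lemma~\ref{lem:sweep} and induction, given $W_1,\dots,W_{i-1}$, the remaining points are independent and uniform in $P_{i-1}$. By the same lemma, $D_i$ and $\rho_i^2$ are conditionally independent, standard exponential and uniform. The earlier pairs are functions of $W_1,\dots,W_{i-1}$, so independence follows. Also $\Prob\{\xi_i\le t\}=\Prob\{\rho_i\le1-e^{-t}\}=(1-e^{-t})^2$, which gives $E\xi_i=\frac32$ and $E\xi_i^2=\frac72$.

(ii). The sample lies to the left of the line from $W_0$ to $W_1$, so $W_1$ is a vertex of $K$. A supporting ray that turns counterclockwise about a vertex first meets the next vertex. This identifies $W_2,\dots,W_N$ in turn. It also shows that $K\subset P_N$, and that all edges of $K$ except $W_NW_1$ lie on $\partial P_N$. Hence $K$ is the part of $P_N$ still unswept when the ray about $W_N$ points at $W_1$. The point $W_{N+1}$ is interior to $K$, so it is met after that moment, and $P_{N+1}\subset K$.
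\end{proof}

For positive $Y_n$ we write $Y_n\asymp y_n$ if $\log(Y_n/y_n)=O_p(1)$. Statements of this kind are unaffected by restriction to events whose probability tends to one. We first record that a sweep with many marked points stops almost at once.

\begin{lemma}
\label{lem:thin}
Consider a sweep, in either direction, of $P\subset C$ about $w$, where $P$ and $w$ may be random. Given $P$ and $w$, let the $m\in\{n-1,n\}$ marked points be independent and uniform in $P$. Let the tip start at the corner $w'$, let $w''$ be the next corner on its way, and suppose that the triangle $ww'w''$ has area $\Delta\asymp1$. Then $Q$ lies strictly between $w'$ and $w''$ with probability tending to one, and
\[
|Q-w'|=o_p(1),\qquad \rho\asymp1,\qquad \operatorname{dist}(X,\text{line }ww')\asymp1/n .
\]
\end{lemma}

\begin{proof}
As $P\subset C$, the assumption on $\Delta$ gives $A(P)\asymp1$ and $|w'-w|\asymp1$. By Lemma~\ref{lem:sweep}, $\rho\asymp1$ and the swept area is $\alpha=A(P)(1-e^{-D/m})\asymp1/n$. So $\alpha<\Delta$ with probability tending to one. In that case the swept region is the triangle $ww'Q$, with $Q=w'+(\alpha/\Delta)(w''-w')$, and $X$ is at distance $2\rho\alpha/|w'-w|$ from the line $ww'$.
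\end{proof}

The next result is the only place where the number of corners matters.

\begin{thm}
\label{th:length}
As $n\to\infty$,
\[
\xi_1+\dots+\xi_N=r\log n+O_p(1).
\]
\end{thm}

\begin{proof}
We group the terms according to the side on which $Q_i$ lies. Each group will telescope and contribute $\log n+O_p(1)$.

\smallskip
\emph{The path of the tip.} By Lemma~\ref{lem:thin}, applied to the first sweep, $\rho_1\asymp1$ and $Q_1\to c_0$ in probability, and we may assume that $Q_1$ lies strictly between $c_0$ and $c_1$. Then $P_1$ has corners $Q_1,c_1,\dots,c_{r-1}$, and $W_1$ lies on its side from $c_{r-1}$ to $Q_1$. We put
\[
c_r:=W_1
\]
(so $c_r$ is not $c_0$), and let $\Gamma\subset\partial P_1$ be the polygonal path $Q_1,c_1,\dots,c_r$.

Follow the ray through the sweeps about $W_1,\dots,W_{N-1}$, and then turn it about $W_N$ until it points at $W_1$. During this motion its line has $K$ on the left, and its tip runs once through $\Gamma$. Indeed, suppose that the part of $\Gamma$ from $Q_i$ onwards lies on $\partial P_i$, as it does for $i=1$. The tip moves along this part when the ray turns about $W_i$. If $i<N$, it stops at $Q_{i+1}$ before reaching $W_1$. For $i=1$ this is because the ray makes less than a half turn, and for $i>1$ because $W_1$ is strictly to the left of the line from $W_i$ to $W_{i+1}$. The rest of $\Gamma$ is unswept, so it lies on $\partial P_{i+1}$, and the induction continues. The last turn, about $W_N$, takes the tip to $W_1$.

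\smallskip
\emph{Telescoping.} For $1\le j\le r$, let $Z_j=W_{k_j}$ be the pivot at the moment when the tip is at $c_j$, and let $h_j$ denote distance to the line $c_{j-1}c_j$. Put $k_0=0$ and $Z_0=W_0$. Then $k_0<k_1\le\dots\le k_r=N$. For $k_{j-1}<i\le k_j$ the point $Q_i$ lies on the line $c_{j-1}c_j$ and $W_i$ does not, so \eqref{eq:pairs} and similar triangles give $\xi_i=\log\{h_j(W_{i-1})/h_j(W_i)\}$. Summing, we obtain
\begin{equation}
\label{eq:telescope}
\sum_{i=1}^N\xi_i=\sum_{j=1}^r\log\frac{h_j(Z_{j-1})}{h_j(Z_j)} .
\end{equation}

\smallskip
\emph{The end points.} The sample lies to the left of the line from $Z_j$ to $c_j$. Hence $Z_j$ is the point met by a \emph{clockwise} sweep about $c_j$, whose tip starts at $c_{j-1}$.
\begin{itemize}
\item For $1\le j<r$ this is the sweep of $C$, with all $n$ points marked. Its triangle in Lemma~\ref{lem:thin} is fixed.
\item For $j=r$ it is the sweep of $P_1$, with the $n-1$ points other than $W_1$ marked. Given $W_1$, these are independent and uniform in $P_1$. The triangle is $W_1c_{r-1}c_{r-2}$. Its area is $\rho_1$ times that of $Q_1c_{r-1}c_{r-2}$, and is therefore $\asymp1$.
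\end{itemize}
In both cases Lemma~\ref{lem:thin} gives
\begin{equation}
\label{eq:small}
h_j(Z_j)\asymp1/n,\qquad 1\le j\le r.
\end{equation}
For $1\le j<r$ it also gives $Z_j=c_j+\rho(Q-c_j)$, where $\rho\asymp1$ and $Q\to c_{j-1}$ in probability. Thus $h_{j+1}(Z_j)=\rho\,h_{j+1}(Q)$. The line $c_jc_{j+1}$ carries a side of $C$ if $j<r-1$, and tends in probability to the line $c_{r-1}c_0$ if $j=r-1$. Neither of these fixed lines contains $c_{j-1}$, so $h_{j+1}(Q)$ tends in probability to a positive constant. Since $h_1(Z_0)$ is itself a positive constant, we have
\begin{equation}
\label{eq:large}
h_j(Z_{j-1})\asymp1,\qquad 1\le j\le r.
\end{equation}
Inserting \eqref{eq:small} and \eqref{eq:large} in \eqref{eq:telescope} completes the proof.
\end{proof}

\section{The central limit theorem}
\label{sec:clt}

What remains is the usual random index argument of renewal theory, due to \citet{an52}. It does not require $N$ to be a stopping time.

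\begin{proof}[Proof of Theorem~\ref{th:main}]
For each $n$, extend the pairs $(D_i,\xi_i)$, $i\le n$, to an infinite i.i.d.\ sequence. By Theorem~\ref{th:rep}(i), its law does not depend on $n$. Put
\[
S_m=\sum_{i=1}^m\xi_i,\qquad G_m=\sum_{i=1}^mD_i,\qquad L=r\log n,\qquad k=\lfloor\tfrac23L\rfloor .
\]
For $0<\e<1$, the law of large numbers gives $S_{\lfloor(1\pm\e)k\rfloor}/L\to1\pm\e$ in probability, while $S_N/L\to1$ by Theorem~\ref{th:length}. As $S_m$ increases with $m$, it follows that $N/k\to1$ in probability. In particular $\Prob\{N<n\}\to1$.

For $\delta>0$, Kolmogorov's inequality gives
\[
\Prob\Bigl\{\max_{|m-k|\le\e k}\bigl|(G_m-m)-(G_k-k)\bigr|>\delta\sqrt k\Bigr\}\le\frac{2\e}{\delta^2},
\]
and the same bound, multiplied by $\frac54$, holds for $S_m-\frac32m$. Letting $n\to\infty$ and then $\e\to0$, we find, for $\nu=N$ and for $\nu=N+1$,
\begin{equation}
\label{eq:anscombe}
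S_\nu-\tfrac32\nu=S_k-\tfrac32k+o_p(\sqrt k),\qquad
G_\nu-\nu=G_k-k+o_p(\sqrt k).
\end{equation}
The first relation and Theorem~\ref{th:length} yield
\begin{equation}
\label{eq:N}
N-\tfrac23L=-\tfrac23\bigl(S_k-\tfrac32k\bigr)+o_p(\sqrt k).
\end{equation}

We turn to the area. By \eqref{eq:pairs}, $A(P_m)=\exp\{-\sum_{i\le m}D_i/(n-i+1)\}$. On the event $\{N<n\}$, Theorem~\ref{th:rep}(ii) and the inequalities $x-\frac12x^2\le1-e^{-x}\le x$, $x\ge0$, therefore give
\[
G_N-\frac{G_N^2}{2n}\le n\{1-A(P_N)\}\le\bar A_n\le n\{1-A(P_{N+1})\}\le G_{N+1}+\frac{NG_{N+1}}{n-N}.
\]
Since $N$ and $G_{N+1}$ are $O_p(\log n)$, both fractions are $o_p(1)$. The second relation in \eqref{eq:anscombe} now shows that
\begin{equation}
\label{eq:A}
\bar A_n-N=G_k-k+o_p(\sqrt k).
\end{equation}

The leading terms on the right of \eqref{eq:N} and \eqref{eq:A} are centered sums of $k$ i.i.d.\ variables, and they are independent of each other. Their variances are
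\[
\tfrac49\cdot\tfrac54\,k\sim\tfrac{10}{27}L
\qquad\text{and}\qquad
k\sim\tfrac95\cdot\tfrac{10}{27}L .
\]
By the central limit theorem,
\[
\left(\tfrac{10}{27}L\right)^{-1/2}\left(N-\tfrac23L,\ \bar A_n-\tfrac23L\right)
\stackrel{\mathcal D}{\longrightarrow}\left(Y_1,\ Y_1+\sqrt{9/5}\;Y_2\right),
\]
where $Y_1$ and $Y_2$ are independent standard normal variables. The covariance matrix of this limit is $\Sigma$.
\end{proof}

\begin{rem}
Theorem~\ref{th:rep}(i) is a finite-sample counterpart of the representation in Section~2 of \citet{gr12}, whose height ratios $\tau_i$ correspond to $e^{-\xi_i}$. The random walk formed by their logarithms and the treatment of the area as a random sum both occur in that paper. The factors $n-i+1$ in \eqref{eq:pairs} are those of the representation of order statistics in \citet{re53}. What we add is that Lemma~\ref{lem:sweep} holds whichever side the ray hits, so that one random walk serves for the whole boundary, and that \eqref{eq:telescope} determines its end point up to $O_p(1)$.
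\end{rem}

\begin{rem}
\citet{grt23} also cut the boundary of $K$ into $r$ chains, at the points nearest to the sides of $C$, and use a Poisson model to make the chains conditionally independent. Our cuts, at the tangent points $Z_j$, serve only to evaluate a sum. For this reason the separate estimates \eqref{eq:small} and \eqref{eq:large} suffice, and the joint law of the $Z_j$ is never needed.
\end{rem}

\section{Concluding remarks}
\label{sec:conclusion}

The variable $\xi_i$ is the distance from $W_{i-1}$ to $W_i$ in the Funk geometry of $P_{i-1}$, and \eqref{eq:telescope} expresses a Funk length through tangents drawn from the corners. It is thus an elementary relative of the Cauchy formulas of \citet{abf05} for Hilbert planes and of the vertex decomposition of Funk surface area in \citet{am26}. In this language, the constants in Theorem~\ref{th:main} have a simple origin. A path of length $r\log n+O_p(1)$ is covered by i.i.d.\ steps of mean $\mu=\frac32$ and variance $\sigma^2=\frac54$, and each step cuts off an independent, nearly standard exponential amount of scaled area. The constants $\frac23$, $\frac{10}{27}$ and $\frac{14}5$ are $1/\mu$, $\sigma^2/\mu^3$ and $1+\mu^2/\sigma^2$.

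\begin{thebibliography}{99}
\small

\bibitem[Alexander et~al.(2005)]{abf05}
Alexander, R., Berg, I.~D. and Foote, R.~L. (2005). Integral-geometric formulas for perimeter in $S^2$, $H^2$, and Hilbert planes. arXiv:math/0503313.

\bibitem[Anscombe(1952)]{an52}
Anscombe, F.~J. (1952). Large-sample theory of sequential estimation. \emph{Proc. Cambridge Philos. Soc.} \textbf{48}, 600--607.

\bibitem[Arya and Mount(2026)]{am26}
Arya, S. and Mount, D.~M. (2026). Cauchy's surface area formula in the Funk geometry. arXiv:2601.16468.

\bibitem[B\'ar\'any and Reitzner(2010)]{br10}
B\'ar\'any, I. and Reitzner, M. (2010). Poisson polytopes. \emph{Ann. Probab.} \textbf{38}, 1507--1531.

\bibitem[Cabo and Groeneboom(1994)]{cg94}
Cabo, A.~J. and Groeneboom, P. (1994). Limit theorems for functionals of convex hulls. \emph{Probab. Theory Related Fields} \textbf{100}, 31--55.

\bibitem[Groeneboom(1988)]{gr88}
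Groeneboom, P. (1988). Limit theorems for convex hulls. \emph{Probab. Theory Related Fields} \textbf{79}, 327--368.

\bibitem[Groeneboom(2012)]{gr12}
Groeneboom, P. (2012). Convex hulls of uniform samples from a convex polygon. \emph{Adv. Appl. Probab.} \textbf{44}, 330--342. arXiv:1109.3118.

\bibitem[Gusakova et~al.(2023)]{grt23}
Gusakova, A., Reitzner, M. and Th\"ale, C. (2023). Variance expansion and Berry--Esseen bound for the number of vertices of a random polygon in a polygon. \emph{Ann. H. Lebesgue} \textbf{6}, 875--906.

\bibitem[Jarvis(1973)]{ja73}
Jarvis, R.~A. (1973). On the identification of the convex hull of a finite set of points in the plane. \emph{Inform. Process. Lett.} \textbf{2}, 18--21.

\bibitem[Khamdamov and Chay(2021)]{kc21}
Khamdamov, I.~M. and Chay, Z.~S. (2021). Joint distribution of the number of vertices and the area of convex hulls generated by a uniform distribution in a convex polygon. \emph{J. Sib. Fed. Univ. Math. Phys.} \textbf{14}, 230--241.

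\bibitem[Nagaev(1995)]{na95}
Nagaev, A.~V. (1995). Some properties of convex hulls generated by homogeneous Poisson point processes in an unbounded convex domain. \emph{Ann. Inst. Statist. Math.} \textbf{47}, 21--29.

\bibitem[Nagaev and Khamdamov(1991)]{nk91}
Nagaev, A.~V. and Khamdamov, I.~M. (1991). Limit theorems for functionals of random convex hulls. Unpublished preprint, in Russian; cited after \citet{gr12}.

\bibitem[Pardon(2011)]{pa11}
Pardon, J. (2011). Central limit theorems for random polygons in an arbitrary convex set. \emph{Ann. Probab.} \textbf{39}, 881--903.

\bibitem[Pardon(2012)]{pa12}
Pardon, J. (2012). Central limit theorems for uniform model random polygons. \emph{J. Theoret. Probab.} \textbf{25}, 823--833.

\bibitem[R\'enyi(1953)]{re53}
R\'enyi, A. (1953). On the theory of order statistics. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{4}, 191--231.

\bibitem[R\'enyi and Sulanke(1963)]{rs63}
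R\'enyi, A. and Sulanke, R. (1963). \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{2}, 75--84.

\bibitem[Th\"ale(2026)]{th26}
Th\"ale, C. (2026). Uniform Berry--Esseen bounds for random polygons. arXiv:2612.00369.

\end{thebibliography}
\end{document}
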